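# Componentwise linear powers: a uniform finite criterion and the Herzog–Hibi–Ohsugi conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all powers of a graded ideal are componentwise linear as soon as the first τ powers are, where τ depends only on the number and degrees of the generators. We then disprove the conjecture of Herzog, Hibi and Ohsugi that all powers of the cover ideal of a chordal graph are componentwise linear. There is a counterexample on 12 vertices, and the first failure can occur at any prescribed power k ≥ 2. On the other hand, we prove the conjecture, with linear quotients, for a class containing all strongly chordal graphs. We also prove the regularity formula that it predicts for every chordal graph.

## 1. Introduction

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. A finitely generated graded module is *componentwise linear* if, for every $j$, its elements of degree $j$ generate a submodule with a linear resolution. A monomial ideal has *linear quotients* if its minimal generators can be ordered so that each ideal $(u_1,\dots,u_{j-1}):u_j$ is generated by variables. This implies componentwise linearity [HH, Theorem 8.2.15]. The *cover ideal* $J(G)$ of a graph $G$ is generated by the products of the variables in the vertex covers of $G$.

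### Previous results

The main theorem of Herzog, Hibi and Ohsugi [HHO, Theorem 1.4] concerns a graded ideal $I$ over an infinite field. It says that all powers of $I$ are componentwise linear if and only if a generic basis of $S_1$ is a $d$-sequence on the Rees algebra $R(I)$. Herzog, Hibi and Moradi [HHM] later gave a sufficient Gröbner basis condition. Nguyen and Vu [NV] proved that the linearity defect of $I^k$ is constant for large $k$, where "large" depends on $I$.

Cover ideals of chordal graphs are componentwise linear [FV]. In [HHO, Theorems 2.3 and 2.7] this was extended to all powers for star graphs and Cohen–Macaulay chordal graphs. That led to the following conjecture.

**Conjecture** [HHO, Conjecture 2.5]. *All powers of the cover ideal of a chordal graph are componentwise linear.*

It has since been proved for generalized star graphs [Mo], chordal $(C_4,2K_2)$-free graphs [E], biclique graphs and paths [HHM], trees [KK], and certain graphs built from known cases [HM]. The analogue for cover ideals of simplicial trees is proved in [BKK]. See [HV] for a survey. To my knowledge the conjecture has remained open, even for interval graphs.

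### New results

The first theorem strengthens the criterion of [HHO]. A hypothesis on all powers is replaced by one on a uniformly bounded number of powers.

**Theorem A.** *For all $m,d$ there is an integer $\tau=\tau(m,d)$, independent of $K$ and $n$, with the following property. If $I\subset S$ is generated by $m$ forms of degree at most $d$, and $I,I^2,\dots,I^\tau$ are componentwise linear, then all powers of $I$ are componentwise linear. Hence, if $K$ is infinite, a generic basis of $S_1$ is a $d$-sequence on $R(I)$.*

For $r\ge3$, the *$r$-sun* consists of a clique $X=\{x_1,\dots,x_r\}$, called the *hub*, and pairwise nonadjacent *tips* $t_1,\dots,t_r$. The tip $t_i$ is adjacent exactly to $x_i$ and $x_{i+1}$, with indices modulo $r$. Let $W_r$ be obtained by attaching a new leaf $s_i$ to each $t_i$. It is chordal: eliminate the $s_i$, then the $t_i$, then the $x_i$.

**Theorem B.** *The conjecture is false over every field. More precisely:*

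1. *Let $k\ge2$ and $G=W_{3k-2}$. Then $J(G)^h$ has linear quotients for $h<k$, and is not componentwise linear for any $h\ge k$.*
2. *The conjecture holds for every proper induced subgraph of $W_{3k-2}$.*
3. *For every chordal graph $G$, if $J(G)^{h+1}$ is componentwise linear, then so is $J(G)^h$.*

Thus $W_4$ is a counterexample on 12 vertices. Also, $\tau$ in Theorem A cannot be an absolute constant, even for cover ideals of chordal graphs. For general ideals such late failures were found by Conca [C].

**Theorem C.** *All powers of $J(G)$ have linear quotients in each of the following cases.*

1. *$G$ is chordal, and every induced sun of $G$ has a hub vertex adjacent to a simplicial vertex of $G$.*
2. *$G$ is any graph in which every vertex is simplicial or adjacent to a simplicial vertex.*

A vertex $v$ is *simplicial* if its closed neighbourhood $N[v]$ is a clique. The chordal graphs with no induced sun are the *strongly chordal* graphs [F2]. They include all forests, block graphs and interval graphs.

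Case (1) also covers every chordal graph that becomes strongly chordal when its simplicial vertices are deleted. Indeed, each induced sun then contains a simplicial vertex of $G$, which must be a tip. So (1) contains [HHO, Theorem 2.3], while (2) contains [HHO, Theorem 2.7]. Case (1) comes from a more general criterion for perfect graphs, Theorem 4.2.

Let $i(G)$ be the smallest size of a maximal independent set of $G$. Then $n-i(G)$ is the largest size of a minimal vertex cover. The regularity of a componentwise linear ideal is the largest degree of a minimal generator, so the conjecture predicts the next formula. It holds even though the conjecture fails.

**Theorem D.** *For every chordal graph $G$ on $n$ vertices and every $k\ge1$,*
$$\operatorname{reg}J(G)^k=k\,(n-i(G))=k\operatorname{reg}J(G).$$

We do not claim that the conditions in Theorem C are necessary. The bound in Theorem A is not intended for computation.

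## 2. Proof of Theorem A

A basis $z_1,\dots,z_n$ of $S_1$ is a *$d$-sequence* on a module $M$ if
$$\big((z_1,\dots,z_{i-1})M:_M z_i\big)\cap\mathfrak mM=(z_1,\dots,z_{i-1})M\qquad(1\le i\le n).\tag{1}$$
We use four known facts. In the first two, $M$ is finitely generated and graded.

* **(F1)** $M$ is componentwise linear if and only if the linear part of its minimal free resolution is acyclic. The linear part is obtained by erasing all matrix entries of degree at least 2. This is due to Römer and Yanagawa; see [HHO, Theorem 1.1].
* **(F2)** For infinite $K$, $M$ is componentwise linear if and only if some basis of $S_1$ is a $d$-sequence on $M$. This combines (F1) with results of Herzog, Simis and Vasconcelos; see [HHO, Theorems 1.2, 1.3 and the proof of 1.4].
* **(F3)** Elimination ideals, intersections of two ideals, and colons by an element are generated in degrees bounded in terms of the number of variables and the input degrees only. All are computed by elimination, so this follows from the degree bound for Gröbner bases [Du].
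* **(F4)** There is a number $s(m,d)$, independent of $n$ and of the algebraically closed field $K$, with the following property. Any $m$ forms of degree at most $d$ lie in a subalgebra generated by a regular sequence of at most $s(m,d)$ forms [AH].

Componentwise linearity is unaffected by field extension, so assume that $K$ is algebraically closed. Write $I=(f_1,\dots,f_m)$.

**Step 1: a bound depending on $n$.** Let $T=S[y_1,\dots,y_m]$. Then $R(I)=T/P$, where $P=(y_1-tf_1,\dots,y_m-tf_m)T[t]\cap T$. For a basis $z$ of $S_1$, put
$$A_i=P+(z_1,\dots,z_{i-1})T,\qquad B_i=(A_i:z_i)\cap(P+\mathfrak mT).$$
By (F3), there is a number $\tau_0=\tau_0(n,m,d)$, independent of $K$, $I$ and $z$, such that each $B_i$ is generated in total degree at most $\tau_0$. These ideals are homogeneous for the $y$-degree. Hence $B_i/A_i$ is generated in $y$-degrees at most $\tau_0$. Its component of $y$-degree $k$ is the left side of (1) modulo the right side, for $M=I^k$.

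Suppose that $I,\dots,I^{\tau_0}$ are componentwise linear. Then so is $S\oplus I\oplus\dots\oplus I^{\tau_0}$. By (F2), we may choose $z$ to be a $d$-sequence on this module. The generators of each $B_i/A_i$ then vanish, so $B_i=A_i$. Thus $z$ is a $d$-sequence on every $I^k$, and every $I^k$ is componentwise linear.

**Step 2: removing the dependence on $n$.** By (F4), the $f_j$ lie in $A=K[g_1,\dots,g_s]$, where the $g_i$ form a homogeneous regular sequence and $s\le s(m,d)$. Embed $A$ also in the standard graded ring $S'=K[X_1,\dots,X_s]$ by $g_i\mapsto X_i^{\deg g_i}$. Both $S$ and $S'$ are graded free $A$-modules.

Put $I_0=(f_1,\dots,f_m)A$, and let $F$ be the minimal graded free resolution of $I_0^k$ over $A$. Then $F\otimes_AS$ and $F\otimes_AS'$ minimally resolve $I^k$ and $(I_0S')^k$.

The matrix entries of degree one in $F$ lie in $A'=K[g_i:\deg g_i=1]$. They define a complex $L$ of free $A'$-modules, and the two linear parts are $L\otimes_{A'}S$ and $L\otimes_{A'}S'$. By faithful flatness, each is acyclic exactly when $L$ is. By (F1), $I^k$ is therefore componentwise linear if and only if $(I_0S')^k$ is.

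Applying Step 1 to $I_0S'$ shows that
$$\tau(m,d)=\max_{s\le s(m,d)}\tau_0(s,m,d)$$
works. The last assertion of Theorem A follows from [HHO, Theorem 1.4]. ∎

## 3. Down-sets and cover ideals

Index the variables by a finite set $V$. For $w\in\mathbb N^V$ and $E\subseteq V$, write $w(E)=\sum_{v\in E}w_v$ and $|w|=w(V)$. Let $e_E$ be the indicator vector of $E$, and put $e_v=e_{\{v\}}$.

A *down-set* is a finite set $M\subset\mathbb N^V$ that is closed downwards in the componentwise order. For an upper bound $q\in\mathbb N^V$ of $M$, put
$$I_q(M)=(x^{q-w}:w\in M).$$
Changing $q$ only changes a common monomial factor, so we often write $I(M)$. The minimal generators correspond to the maximal elements of $M$.

Call $M$ *shellable* if its maximal elements can be ordered so that the following holds:

> If $w'$ precedes $w$, there are $u\in V$ and $w''$ preceding $w$ with $w'_u<w_u$ and $w-e_u\le w''$.

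The ideal $(x^{q-w'}):x^{q-w}$ is generated by $x^{\max(w-w',0)}$. So this condition says exactly that $I(M)$ has linear quotients. The empty set counts as shellable. The product of a shellable down-set with a box $\prod_j[0,c_j]$ is shellable.

All multigraded Betti numbers of $I_q(M)$ lie in degrees at most $q$. For $0\le a\le q$, the upper Koszul complex formula [MS, Theorem 1.34] gives
$$\beta_{i,q-a}(I_q(M))=\dim_K\widetilde H_{i-1}(\Delta_a;K),\qquad \Delta_a=\{F\subseteq V:a+e_F\in M\}.\tag{2}$$

For $a\in M$, define the *link* $M/a=\{w\in\mathbb N^V:a+w\in M\}$. The next lemma is the standard restriction argument (compare [GHP]), applied also to the linear part.

**Lemma 3.1.** *If $I(M)$ is componentwise linear, then so is $I(M/a)$.*

*Proof.* Put $c=q-a$. The ideal $I_c(M/a)$ is generated by the monomials of $I_q(M)$ that divide $x^c$. Let $F$ be the minimal multigraded free resolution of $I_q(M)$. Let $F'$ be the subcomplex generated by the basis elements of multidegree at most $c$.

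For each $\alpha\in\mathbb N^V$, the complexes of vector spaces $F'_\alpha$ and $F_{\min(\alpha,c)}$ are isomorphic. Indeed, both have one basis vector for each basis element of $F$ of multidegree at most $\min(\alpha,c)$, with the same scalar matrices. Hence $F'$ minimally resolves $I_c(M/a)$. The same isomorphisms hold for the linear parts of $F'$ and $F$. Now apply (F1). ∎

For a graph $G$ on $V$, let $M_k(G)$ be the set of sums $e_{A_1}+\dots+e_{A_k}$, where the $A_j$ are independent sets. This is a down-set. Vertex covers are the complements of independent sets, so
$$J(G)^k=I_{ke_V}(M_k(G)).$$
If $G$ is perfect, in particular if $G$ is chordal, then
$$M_k(G)=\{w\in\mathbb N^V:w(C)\le k\text{ for every maximal clique }C\}.\tag{3}$$
The inclusion $\subseteq$ is clear. For the converse, replace each vertex $v$ by a clique of size $w_v$. The new graph is perfect by Lovász's replication lemma [L], and its clique number is at most $k$. A $k$-colouring of it gives the required independent sets.

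We recall some facts about a chordal graph $G$. It has a *perfect elimination order*: an order on $V$ in which each set
$$C_v=\{v\}\cup\{\text{later neighbours of }v\}$$
is a clique. Each maximal clique equals $C_v$ for its first vertex $v$. The order can be chosen to end with any prescribed clique, because a noncomplete chordal graph has two nonadjacent simplicial vertices [Di].

**Lemma 3.2.** *Fix a perfect elimination order. Every $Z\subseteq V$ contains an independent set that meets $C_v$ exactly once for each $v\in Z$.*

*Proof.* Scan $Z$ from last to first, and select $v$ when no later neighbour of $v$ has been selected. ∎

## 4. A criterion for linear quotients

For $D\subseteq V$ and $p\in\mathbb N^D$, define the *slice*
$$M^p=\{z\in\mathbb N^{V\setminus D}:(p,z)\in M\}.$$
The following lemma adapts to down-sets the shedding vertex argument for simplicial complexes, as used in [W].

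**Lemma 4.1.** *Let $M\subset\mathbb N^V$ and $\Lambda\subset\mathbb N^D$ be down-sets, with $\Lambda$ possibly empty. Put $M^\circ=\{w\in M:w|_D\in\Lambda\}$. Assume:*

$(*)$ *If $w\in M\setminus M^\circ$, $u\in D$ and $w_u>0$, then $w-e_u+e_v\in M$ for some $v\notin D$.*

*If $M^\circ$ and all slices $M^p$ with $p\notin\Lambda$ are shellable, then $M$ is shellable.*

*Proof.* Partition $M$ into the blocks $M^\circ$ and $\{p\}\times M^p$ for $p\notin\Lambda$.

An element $w$ that is maximal in its block is maximal in $M$. Otherwise some $w+e_u\in M$ lies in a different block. Then $u\in D$ and $w+e_u\notin M^\circ$. By $(*)$, we have $w+e_v\in M$ for some $v\notin D$. This vector lies in the block of $w$, a contradiction.

List $M^\circ$ first, then the other blocks by weakly increasing $|p|$. Within each block, use a shelling order. Let $w'$ precede $w$. If they lie in the same block, the required condition holds by assumption.

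Otherwise put $p=w|_D$, so $p\notin\Lambda$. Either $w'|_D\in\Lambda$, or $w'|_D\ne p$ and $w'(D)\le|p|$. In both cases $w'|_D\not\ge p$. Choose $u\in D$ with $w'_u<w_u$. Then $w-e_u$ lies in an earlier block, so it is bounded by a maximal element preceding $w$. ∎

A *hypergraph* $H$ on $V$ is a finite indexed family of subsets of $V$, called edges. Repeated and empty edges are allowed. We obtain $H-v$ by removing $v$ from $V$ and from each edge. Given integer capacities $b_E$, define the *packing set*
$$P(H,b)=\{w\in\mathbb N^V:w(E)\le b_E\text{ for every edge }E\}.$$

Call a vertex $v$ *removable* if at least one of the following holds:

* **(R1)** There is a vertex $v'\ne v$ such that every edge containing $v'$ contains $v$.
* **(R2)** The edges containing $v$ form a chain under inclusion. Such a vertex is called a *nest point*.

Call $H$ *reducible* if all its vertices can be deleted one at a time, each being removable when it is deleted.

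**Theorem 4.2.** *If $H$ is reducible and its edges cover $V$, then $P(H,b)$ is shellable for every $b$. In particular, if $G$ is perfect and its hypergraph of maximal cliques is reducible, then all powers of $J(G)$ have linear quotients.*

*Proof.* The second assertion follows from the first and (3). For the first, use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $v$ be the first vertex deleted. By induction, all packing sets of $H-v$ are shellable.

If (R1) holds, apply Lemma 4.1 with $D=\{v\}$ and $\Lambda=\emptyset$. Moving one unit from $v$ to $v'$ increases no edge sum, so $(*)$ holds. The slices are packing sets of $H-v$.

Suppose (R2) holds. We prove a more general claim.

> Let $H_1$ be any hypergraph on $V$ with $H_1-v=H-v$ in which $v$ is a nest point. Then $M=\{w\in P(H_1,b):w_v\le c\}$ is shellable for all $b$ and all $c\in\mathbb Z$.

The theorem follows by taking $H_1=H$ and $c$ large.

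Use induction on the number of edges of $H_1$ containing $v$. If there are none, $M$ is the product of $[0,c]$ and a packing set of $H-v$.

Otherwise let $E$ be a smallest edge containing $v$, and put $D=E\setminus\{v\}$. Let $H_2$ be obtained from $H_1$ by replacing this edge with $D$. The claim holds for $H_2$ by induction. We apply Lemma 4.1 with
$$\Lambda=\{p\in\mathbb N^D:|p|\le b_E-c\}.$$

*Condition $(*)$.* If $w\in M\setminus M^\circ$, then $w_v\le b_E-w(D)<c$. Every edge containing $v$ contains $D$. Hence we can move one unit to $v$ from any $u\in D$ with $w_u>0$.

*The set $M^\circ$.* The inequalities $w(D)\le b_E-c$ and $w_v\le c$ imply $w(E)\le b_E$. So $M^\circ$ is a set as in the claim for $H_2$, with capacity $b_E-c$ on the new edge $D$.

*The slices.* Let $p\notin\Lambda$, and extend the elements of $M^p$ by zero on $D$. The result is again a set as in the claim for $H_2$. The new edge $D$ has capacity $0$, every other edge $F$ has capacity $b_F-p(F\cap D)$, and $c$ is replaced by the smaller number $b_E-|p|$.

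By Lemma 4.1, $M$ is shellable. ∎

A *special cycle* of a hypergraph consists of distinct vertices $v_1,\dots,v_r$, with $r\ge3$, and edges $E_1,\dots,E_r$ such that
$$E_j\cap\{v_1,\dots,v_r\}=\{v_j,v_{j+1}\}\qquad(j\bmod r).$$
We use the theorem of Brouwer and Kolen: a hypergraph with nonempty vertex set and no special cycle has a nest point [BK]; see also [AF]. Deleting vertices creates no special cycle. So a hypergraph without special cycles is reducible.

The next lemma is a localized form of one of Farber's characterizations in [F2].

**Lemma 4.3.** *Let $G$ be chordal and $R\subseteq V$. If the hypergraph of maximal cliques has a special cycle with all its vertices in $R$, then $G$ has an induced sun whose hub lies in $R$.*

*Proof.* Take a shortest such cycle, and put $X=\{v_1,\dots,v_r\}$.

We first show that $X$ is a clique. This is clear for $r=3$. If $r\ge4$, the cycle $v_1\cdots v_r$ in $G$ has a chord, which lies in a maximal clique $C$. Suppose $X\not\subseteq C$. Take a maximal nonempty run $v_{i+1},\dots,v_{j-1}$ of cyclically consecutive vertices outside $C$. Then $v_i,\dots,v_j$ and $E_i,\dots,E_{j-1},C$ form a special cycle. It is shorter, because $C$ contains two nonconsecutive vertices of the original cycle. This is a contradiction.

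Choose a perfect elimination order ending with $X$. Let $t_j$ be the first vertex of $E_j$, so that $E_j=C_{t_j}$. We have $t_j\notin X$, since otherwise the maximal clique $E_j$ would be properly contained in $X$. Hence the neighbours of $t_j$ in $X$ are exactly $v_j$ and $v_{j+1}$. In particular, the $t_j$ are distinct.

If $t_l$ were a later neighbour of $t_j$, then $t_l\in E_j$. It would then be adjacent to both $v_j$ and $v_{j+1}$, which forces $l=j$. So the $t_j$ are pairwise nonadjacent, and together with $X$ they induce a sun. ∎

**Proof of Theorem C.** Let $Q_1,\dots,Q_\ell$ be the distinct closed neighbourhoods of simplicial vertices. Choose a simplicial vertex $v_j$ with $N[v_j]=Q_j$. Then $Q_j$ is the only maximal clique containing $v_j$, and the $v_j$ are pairwise nonadjacent. Put
$$D=\Big(\bigcup_jQ_j\Big)\setminus\{v_1,\dots,v_\ell\},\qquad R=V\setminus\bigcup_jQ_j.$$

(1) In the hypergraph of maximal cliques, delete the vertices of $D$ by (R1), using $v'=v_j$ for a vertex of $Q_j$. Next delete the $v_j$ by (R2). By hypothesis, no induced sun has its hub in $R$. By Lemma 4.3, the remaining hypergraph on $R$ has no special cycle, so it is reducible. Now apply Theorem 4.2.

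(2) Here $R=\emptyset$. Apply Lemma 4.1 to $M_k(G)$, with this $D$ and $\Lambda=\emptyset$. In an independent set, a vertex of $Q_j\cap D$ can be replaced by $v_j$. This gives $(*)$.

If the slice at $p$ is nonempty, write $p$ as a sum of indicator vectors of $k$ independent subsets of $D$. Exactly $k-p(Q_j\cap D)$ of these sets miss $Q_j$. We may add $v_j$ to all of those, simultaneously for all $j$. Since $w(Q_j)\le k$ on $M_k(G)$, the slice is the box $\prod_j[0,k-p(Q_j\cap D)]$, which is shellable. ∎

## 5. Proof of Theorem B

**Part (3).** By Lemma 3.2 with $Z=V$, some independent set $A$ meets every maximal clique exactly once. By (3),
$$M_{h+1}(G)/e_A=M_h(G).$$
Now apply Lemma 3.1.

For the other parts, put $r=3k-2$. The maximal cliques of $W_r$ are $X$, the triangles $\{x_i,x_{i+1},t_i\}$, and the edges $\{t_i,s_i\}$.

**Part (1): failure for $h\ge k$.** By part (3), it suffices to treat $h=k$. Define $a\in M_k(W_r)$ by
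$$a_{x_i}=0,\qquad a_{t_i}=k-1,\qquad a_{s_i}=1.$$
By (3), the link $L=M_k(W_r)/a$ is defined by
$$w_{t_i}=w_{s_i}=0,\qquad w_{x_i}+w_{x_{i+1}}\le1,\qquad w(X)\le k.$$
Thus $L$ consists of the indicator vectors of the faces of $\Delta$, the $(k-1)$-skeleton of the independence complex of the $r$-cycle.

A maximal independent set of the $r$-cycle has at least $\lceil r/3\rceil=k$ elements. So all facets of $\Delta$ have size $k$, and $I_q(L)$ is generated in the single degree $|q|-k$.

The independence complex of the $(3j+1)$-cycle is homotopy equivalent to the sphere $S^{j-1}$ [Ko]. Take $j=k-1$. Passing to the $(k-1)$-skeleton does not change $\widetilde H_{k-2}$, so $\widetilde H_{k-2}(\Delta;K)\ne0$. By (2),
$$\beta_{k-1,q}(I_q(L))\ne0.$$
Since $|q|-(k-1)>|q|-k$, the resolution of $I_q(L)$ is not linear. By Lemma 3.1, $J(W_r)^k$ is not componentwise linear.

**Part (1): linear quotients for $h<k$.** Apply Lemma 4.1 to $M_h(W_r)$ with $D=\{t_1,\dots,t_r\}$ and $\Lambda=\emptyset$. Condition $(*)$ holds because a unit can be moved from $t_i$ to $s_i$. A nonempty slice is the product of a box in the coordinates $s_i$ with a set
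$$Y=\{w\in\mathbb N^X:|w|\le h,\ \ w_{x_i}+w_{x_{i+1}}\le b_i\text{ for all }i\},$$
where all $b_i\ge0$. It suffices to show that $Y$ is shellable.

Let $H$ be the hypergraph on $X$ with edges $X$ and all $\{x_i,x_{i+1}\}$. Each $H-x_i$ is reducible: at every stage, an end vertex of the remaining path is a nest point. If some $b_i=0$, then $w_{x_i}=0$ on $Y$. So $Y$ is a packing set of $H-x_i$, and Theorem 4.2 applies.

Suppose all $b_i\ge1$. We apply Lemma 4.1 to $Y$ with $D=\{x_1\}$ and $\Lambda=\emptyset$. The slices are packing sets of $H-x_1$, so only $(*)$ needs checking.

Let $w\in Y$ with $w_{x_1}>0$, and put $w'=w-e_{x_1}$. Then $|w'|\le h-1\le k-2$. Hence there are at most $3(k-2)=r-4$ indices $j$ for which $w'$ is nonzero somewhere on $\{x_{j-1},x_j,x_{j+1}\}$. Choose an index $j\ne1$ that is not among them. Since $b_{j-1},b_j\ge1$, we have $w'+e_{x_j}\in Y$. This proves $(*)$.

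**Part (2).** Consider an induced sun in $W_r$. Its hub vertices have degree at least 4, so they lie in $X$. Each tip has exactly two neighbours in the hub, so it is some $t_i$. Consecutive hub vertices are therefore consecutive on the cycle $x_1\cdots x_r$. This forces the sun to be $X\cup\{t_1,\dots,t_r\}$.

A proper induced subgraph of $W_r$ thus either has no induced sun, or contains this one and omits some $s_i$. In the second case $t_i$ is simplicial. In both cases Theorem C(1) applies. ∎

**Example 5.1.** The case $k=2$ can be checked by hand. Let $f$ be the product of the 12 variables of $W_4$. Take two vertex covers whose product divides $f\,x_1x_2x_3x_4$.

Each cover contains $s_i$ or $t_i$, and neither variable may occur twice. So each $t_i$ lies in exactly one of the covers. The other cover then contains both $x_i$ and $x_{i+1}$. Each cover omits at most one hub vertex, and if both omit one, the two omitted vertices must be opposite on the 4-cycle. Both opposite pairs can occur.

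Hence the minimal generators of $J(W_4)^2$ dividing $f\,x_1x_2x_3x_4$ are exactly
$$f\,x_1x_3\quad\text{and}\quad f\,x_2x_4.$$
They have degree 14, which is the initial degree of $J(W_4)^2$. They give a minimal syzygy of degree 16 of the ideal generated by the degree 14 component.

## 6. Proof of Theorem D

A set $A$ *dominates* $U$ if every vertex of $U$ lies in $A$ or has a neighbour in $A$. The next lemma follows the primal–dual idea of Farber's algorithm for independent domination in chordal graphs [F1].

**Lemma 6.1.** *Every chordal graph $G$ has an independent set $U$ such that every independent set dominating $U$ has at least $i(G)$ elements.*

*Proof.* Process the vertices in a perfect elimination order, defining integers $c_v$ and sets $U\subseteq Z$ as follows. On reaching $v$, put
$$c_v=1-\sum c_u,$$
where the sum is over the earlier neighbours $u$ of $v$ that lie in $Z$. If there is no such neighbour, put $v$ in both $U$ and $Z$. Otherwise put $v$ in $Z$ exactly when $c_v\le0$.

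Then $U$ is independent. We have $c_v=1$ on $U$, $c_v\le0$ on $Z\setminus U$, and $c_v\ge1$ outside $Z$. For every $A\subseteq V$,
$$|A|=\sum_{v\in Z}c_v\,|A\cap C_v|+\sum_{v\in A\setminus Z}c_v.\tag{4}$$
Indeed, by the definition of the $c_v$, each element of $A$ contributes exactly 1 to the right side. Put $\gamma=\sum_{v\in Z}c_v$.

Let $A_0\subseteq Z$ be the independent set given by Lemma 3.2. Every vertex lies in $C_v$ for some $v\in Z$, so $A_0$ is a maximal independent set. By (4), $|A_0|=\gamma$. Thus $i(G)\le\gamma$.

Now let $A$ be an independent set dominating $U$, and put $U'=\{v\in U:A\cap C_v=\emptyset\}$. Each $v\in U'$ has an earlier neighbour in $A$. This neighbour lies outside $Z$, because $v\in U$. Distinct vertices of $U'$ have no common earlier neighbour, because the later neighbours of a vertex form a clique. Hence $|A\setminus Z|\ge|U'|$.

Since $|A\cap C_v|\le1$ for every $v$, equation (4) gives
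$$|A|\ge\big(|U|-|U'|\big)+\sum_{v\in Z\setminus U}c_v+|A\setminus Z|\ge\gamma\ge i(G).\qquad∎$$

**Proof of Theorem D.** Put $M=M_k(G)$ and $q=ke_V$.

*Lower bound.* Let $A$ be a maximal independent set of size $i(G)$. Every vertex lies in a clique that meets $A$, so $ke_A$ is maximal in $M$. Thus $J(G)^k$ has a minimal generator of degree $k(n-i(G))$.

*Upper bound.* Suppose $\beta_{j,q-a}(J(G)^k)\ne0$. We must show that $|q-a|-j\le k(n-i(G))$, that is,
$$|a|+j\ge k\,i(G).$$
By (2), $\widetilde H_{j-1}(\Delta_a;K)\ne0$. Choose $U$ as in Lemma 6.1. For a face $F\in\Delta_a$ disjoint from $U$, put
$$U_F=\{u\in U:F\cup\{u\}\in\Delta_a\}.$$
Each clique contains at most one vertex of $U$. By (3), a subset $T\subseteq U$ therefore satisfies $F\cup T\in\Delta_a$ if and only if $T\subseteq U_F$.

Filter the augmented chain complex of $\Delta_a$ by the number of vertices outside $U$. The associated graded complex is a direct sum over the faces $F$ disjoint from $U$. The summand for $F$ is the augmented chain complex of the full simplex on $U_F$, shifted by $|F|$. It is exact unless $U_F=\emptyset$, in which case it is $K$ in degree $|F|-1$.

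Since $\widetilde H_{j-1}(\Delta_a;K)\ne0$, there is such a face $F$ with $|F|=j$ and $U_F=\emptyset$. Put $w=a+e_F$. Then $w\in M$, but $w+e_u\notin M$ for every $u\in U$.

Write $w=e_{A_1}+\dots+e_{A_k}$ with independent sets $A_l$. If some $A_l$ did not dominate a vertex $u\in U$, we could add $u$ to $A_l$ and obtain $w+e_u\in M$. So every $A_l$ dominates $U$. By Lemma 6.1,
$$|a|+j=|w|=\sum_l|A_l|\ge k\,i(G).\qquad∎$$

## References

* [AF] R. P. Anstee, M. Farber, Characterizations of totally balanced matrices, *J. Algorithms* 5 (1984).
* [AH] T. Ananyan, M. Hochster, Small subalgebras of polynomial rings and Stillman's conjecture, *J. Amer. Math. Soc.* 33 (2020).
* [BK] A. E. Brouwer, A. Kolen, *A super-balanced hypergraph has a nest point*, report, Mathematisch Centrum, Amsterdam, 1980.
* [BKK] Bijender, A. Kumar, R. Kumar, Powers of vertex cover ideals of simplicial trees, *Math. Nachr.* 297 (2024).
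* [C] A. Conca, Regularity jumps for powers of ideals, *Lect. Notes Pure Appl. Math.* 244 (2006).
* [Di] G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961).
* [Du] T. W. Dubé, The structure of polynomial ideals and Gröbner bases, *SIAM J. Comput.* 19 (1990).
* [E] N. Erey, Powers of ideals associated to $(C_4,2K_2)$-free graphs, *J. Pure Appl. Algebra* 223 (2019).
* [F1] M. Farber, Independent domination in chordal graphs, *Oper. Res. Lett.* 1 (1982).
* [F2] M. Farber, Characterizations of strongly chordal graphs, *Discrete Math.* 43 (1983).
* [FV] C. A. Francisco, A. Van Tuyl, Sequentially Cohen–Macaulay edge ideals, *Proc. Amer. Math. Soc.* 135 (2007).
* [GHP] V. Gasharov, T. Hibi, I. Peeva, Resolutions of a-stable ideals, *J. Algebra* 254 (2002).
* [HH] J. Herzog, T. Hibi, *Monomial Ideals*, Springer, 2011.
* [HHM] J. Herzog, T. Hibi, S. Moradi, Componentwise linear powers and the $x$-condition, arXiv:2010.11516.
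* [HHO] J. Herzog, T. Hibi, H. Ohsugi, Powers of componentwise linear ideals, arXiv:0904.4233.
* [HM] T. Hibi, S. Moradi, Ideals with componentwise linear powers, arXiv:2309.01677.
* [HV] H. T. Hà, A. Van Tuyl, Powers of componentwise linear ideals: the Herzog–Hibi–Ohsugi conjecture and related problems, arXiv:2112.03050.
* [KK] A. Kumar, R. Kumar, Herzog, Hibi and Ohsugi conjecture for trees, arXiv:2005.08576.
* [Ko] D. N. Kozlov, Complexes of directed trees, *J. Combin. Theory Ser. A* 88 (1999).
* [L] L. Lovász, Normal hypergraphs and the perfect graph conjecture, *Discrete Math.* 2 (1972).
* [Mo] F. Mohammadi, Powers of the vertex cover ideal of a chordal graph, *Comm. Algebra* 39 (2011).
* [MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
* [NV] H. D. Nguyen, T. Vu, On the asymptotic behavior of the linearity defect, arXiv:1504.04853.
* [W] R. Woodroofe, Vertex decomposable graphs and obstructions to shellability, *Proc. Amer. Math. Soc.* 137 (2009).
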